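\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^{2}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ks}{ks}

\title[Non-Smoothable Cyclic Actions on Nuclei]{Non-Smoothable Cyclic Actions on Nuclei and Other Fillings of Brieskorn Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gompf nucleus $N(n)$ carries a locally linear $\ZZ/m$-action which is not smooth in any smooth structure whenever $m>1$ divides $n$ and is prime to $6$. For all but finitely many primes $p$ and all even $n\equiv\pm1\pmod p$, we construct non-smoothable pseudofree $\ZZ/p$-actions on $N(n)$. For large $p$ we classify the possible fixed-point data, and find that they are those of a smooth action unless $n\equiv0,\pm1\pmod p$. On indefinite simply-connected spin fillings of $\pm\Sigma(2,3,6n\pm1)$ with $b_2>2$, we obtain non-smoothable actions for every prime $p>10^4$ acting freely on the boundary. We also study equivariant stabilizations. The case of $\ZZ/p$ acting on $N(2pk)$ was asserted by Montague, but was deduced from a non-extension theorem which is contradicted by a known circle action. Our proofs are independent of that theorem.
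\end{abstract}

\maketitle

\section{Introduction}

A locally linear action of $\ZZ_m=\ZZ/m\ZZ$ on a 4-manifold is \emph{non-smoothable} if no smooth structure makes it smooth. Edmonds \cite{Edm87} constructed homologically trivial pseudofree $\ZZ_p$-actions on all closed simply-connected 4-manifolds for primes $p\geq5$. Kiyono \cite{Kiy11} showed that on spin manifolds other than $S^4$ and $S^2\times S^2$, some such actions are non-smoothable once $p$ is large.

A Brieskorn sphere carries a \emph{standard} $\ZZ_m$-action $\rho_m$, contained in its Seifert circle action. Extensions of $\rho_m$ over acyclic manifolds are studied in \cite{KL93}, \cite{AH16} and \cite{BH}, and non-smoothable extensions of $\rho_2$ over stabilized Milnor fibers are constructed in \cite{KMT}. The simplest indefinite fillings are the Gompf nuclei. The nucleus $N(n)$, $n\geq1$, is obtained from $B^4$ by attaching 2-handles along a $0$-framed right-handed trefoil and a $(-n)$-framed meridian. Its boundary is $-\Sigma(2,3,6n-1)$. Its intersection form is the hyperbolic plane $H$ for even $n$, and $\langle1\rangle\oplus\langle-1\rangle$ for odd $n$.

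\begin{question}\label{question}
For which $n$ and $m$ does $\rho_m$ extend to a non-smoothable action on $N(n)$? What happens for other fillings of $\pm\Sigma(2,3,6n\pm1)$?
\end{question}

The closest earlier work is that of Montague \cite{Mon}. For each prime $p\geq5$ she constructs a locally linear pseudofree extension of $\rho_p$ over $N(2pk)$, and also over $P(2pk-p+1)$, where $P(2k)$ is a plumbing with form $-E_8\oplus H$ and boundary $-\Sigma(2,3,12k-5)$. She deduces that these are non-smoothable from parts (1) and (2) of \cite[Theorem 1.2]{Mon}. These assert in particular that, with one exception, $\rho_p$ has no smooth homologically trivial extension over $N(2k)$ or $P(2k)$.

\emph{Those two parts are false.} The whole Seifert circle action extends smoothly over the nucleus. This is due to Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite[Proposition 2.25]{KLMM} (see also \cite{Kon}), and we recall the construction in Proposition \ref{prop:circle}. Likewise $P(2k)$ is homeomorphic to the star-shaped plumbing with central weight $-2$ and legs $(-2)$, $(-2,-2)$, $(-2,-2,-2,-2,-2,-2k)$, over which the circle action extends by equivariant plumbing \cite{Orl72}. The stabilization result \cite[Theorem 1.6]{Mon} fails as well; see Remark \ref{rem:one}.

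Nevertheless the nuclei $N(2pk)$ do carry non-smoothable actions. Our first theorem proves this, and also covers composite orders and non-spin nuclei.

\begin{theorem}\label{thm:sphere}
Let $m>1$ be prime to $6$, and let $n$ be any positive multiple of $m$. Then $\rho_m$ extends to a semifree, homologically trivial, locally linear action on $N(n)$ whose restriction to every non-trivial subgroup is non-smoothable. Its fixed set consists of a point and a 2-sphere.
\end{theorem}

In two further congruence classes there are examples with only isolated fixed points.

\begin{theorem}\label{thm:pseudofree}
Let $n\geq2$ be even and let $p$ be prime. Then $\rho_p$ extends to a non-smoothable, homologically trivial, pseudofree action on $N(n)$ in each of the following cases:
\begin{enumerate}
\item $n\equiv1\pmod p$, where $p\geq7$ and $p\neq13,17,29$;
\item $n\equiv-1\pmod p$, where $p=13$ or $p>735$.
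\end{enumerate}
\end{theorem}

For large $p$, no obstruction which depends only on fixed-point data can reach any other congruence class. We write $(a,b)$ for an isolated fixed point with weights $a,b$, taken modulo $p$.

\begin{theorem}\label{thm:classification}
Let $p>10^{12}$ be prime and let $n\geq1$. The fixed-point data of the locally linear extensions of $\rho_p$ over $N(n)$ are exactly the following:
\begin{enumerate}
\item those of the smooth action contained in the circle action;
\item $(2,3)$, $(a,b)$, $(-a,b)$ for any $a,b\in\ZZ_p^\times$, if $n\equiv0\pmod p$;
\item $(2,3)$ and a sphere of square zero with any normal weight, if $n\equiv0\pmod p$;
\item $(1,2)$, $(-1,3)$, $(-1,5)$, if $n\equiv1\pmod p$;
\item $(2,5)$, $(3,5)$, $(-1,7)$, if $n\equiv-1\pmod p$.
\end{enumerate}
Every action of type (3) is non-smoothable, and so is every action of type (4) or (5) when $n$ is even. Hence for even $n$, some extension has fixed-point data shared by no smoothable extension if and only if $n\equiv0,\pm1\pmod p$.
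\end{theorem}

These congruences are special to $b_2=2$.

\begin{theorem}\label{thm:general}
Let $X$ be a compact simply-connected smooth spin 4-manifold with indefinite intersection form and $b_2(X)>2$. Suppose that $\partial X=\pm\Sigma(2,3,c)$, with $c>1$ prime to $6$. Then for every prime $p>10^4$ not dividing $c$, the action $\rho_p$ extends to a non-smoothable, homologically trivial, pseudofree action on $X$.
\end{theorem}

The bound on $p$ is independent of $X$. The theorem applies to all the other manifolds in \cite[Theorem 1.2]{Mon}: to $P(2k)$, $P(2k)\#S^2\times S^2$ and $N(2k)\#S^2\times S^2$ for every $k$, and to the Milnor fibers $M(2,3,7)$ and $M(2,3,11)$.

We next consider the two kinds of stabilization used in \cite{Mon}. A \emph{free} stabilization adds $m$ copies of $S^2\times S^2$ along a free orbit. A \emph{homologically trivial} stabilization is a connected sum at a fixed point with $S^2\times S^2$, on which $\ZZ_m$ acts by a product of rotations. Both factors are rotated if the point is isolated, and only one if it lies on a fixed surface.

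\begin{theorem}\label{thm:stab}
\begin{enumerate}
\item The actions constructed for Theorem \ref{thm:sphere} remain non-smoothable after any number of homologically trivial stabilizations along fixed surfaces. For even $n$, one free stabilization makes them smoothable.
\item The actions in cases (1) and (2) of Theorem \ref{thm:pseudofree} remain non-smoothable after any $s$ stabilizations, of either kind, if $s\leq p/15-6$ and $s\leq p/105-7$ respectively.
\item The action in Theorem \ref{thm:general} can be chosen to remain non-smoothable after any $s\leq p/300$ stabilizations, of either kind.
\item For all $m\geq2$ and $j\geq1$ there is a locally linear $\ZZ_m$-action on $\#^{mj}K3$ which remains non-smoothable after any number of homologically trivial stabilizations together with at most $2j$ free ones. It is smoothable after $3j$ free stabilizations.
\end{enumerate}
\end{theorem}

By (2), the number of free stabilizations needed to smooth an action on a nucleus is unbounded. By (4), homologically trivial stabilization satisfies no Wall principle, for any order $m$ and even on closed manifolds. This recovers \cite[Corollary 1.7]{Mon}, apart from the word ``pseudofree''.

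Our answer to Question \ref{question} is incomplete in the following respects.
\begin{itemize}
\item We do not know whether every action of type (1) in Theorem \ref{thm:classification} is smoothable. We also do not decide type (2), which contains Montague's actions, or types (4) and (5) for odd $n>1$.
\item On nuclei we do not treat orders divisible by $2$ or $3$, and on $P(2k)$ we treat only $p>10^4$.
\item Theorem \ref{thm:stab}(1) does not cover stabilizations at the isolated fixed point.
\item We make no claim about parts (3) and (4) of \cite[Theorem 1.2]{Mon}, which concern smooth extensions over Milnor fibers.
\end{itemize}

\subsection{Organization}
Section \ref{sec:circle} describes the circle action and its blow-ups, and Section \ref{sec:obstructions} sets up two obstructions to smoothing. Theorems \ref{thm:sphere}, \ref{thm:pseudofree} and \ref{thm:general} are proved in Section \ref{sec:actions}, Theorem \ref{thm:stab} in Section \ref{sec:stab}, and Theorem \ref{thm:classification} in Section \ref{sec:data}.

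\section{Extending the \texorpdfstring{$S^1$}{S1}-Action}\label{sec:circle}

We define $N(n)$ by the same handle decomposition for every $n\in\ZZ$, and put $Y_n=\partial N(n)$. This is $1/n$-surgery on the right-handed trefoil $K$. Thus $Y_0=S^3$, and for $n\geq1$ we have $Y_n=-\Sigma(2,3,6n-1)$ and $Y_{-n}=\Sigma(2,3,6n+1)$.

Let $S^1$ act on $B^4\subset\CC^2$ by $t(z,w)=(t^2z,t^3w)$. Then $K=S^3\cap\{z^3=w^2\}$ is an orbit. The action on the exterior $E$ of $K$ extends over the surgery solid torus to the Seifert action on $Y_n$. The action $\rho_m$ is free exactly when $m$ is prime to $6(6n-1)$.

\begin{proposition}[cf.\ {\cite[Proposition 2.25]{KLMM}}]\label{prop:circle}
The Seifert action on $Y_n$ extends to a smooth circle action on $N(n)$ with three fixed points, of types $(2,3)$, $(-1,6)$ and $(-6,6n-1)$. The last two lie on an invariant sphere of square $-n$.
\end{proposition}

\begin{proof}
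Suppose that an orbit in the boundary of a 4-manifold has a neighborhood $S^1\times D^2$ on which $t(x,y)=(t^ax,t^by)$, with $a\neq0$. The same formula extends the action over a 2-handle $D^2\times D^2$ attached there. Changing the framing only changes $b$ by a multiple of $a$, so this works for every framing.

The $0$-framing of $K$ is given by the function $z^3-w^2$, which has weight $6$. The attaching map reverses orientation, so the center of the first handle has type $(-1,6)$. The belt circle of this handle is an orbit, isotopic to a meridian of $K$, and we attach the second handle along it. The cocore of the first handle and the core of the second form an invariant sphere of square $-n$. At its first pole the tangent and normal weights are $6$ and $-1$. At the second they are therefore $-6$ and $-1+6n$.
\end{proof}

For $n=2$ and $p=5$ these types reduce to $(2,3),(1,4),(1,4)$. This agrees with the data which Montague derives from the $G$-signature theorem for a possible extension in her exceptional case.

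We record the isolated fixed points of an action on $X$ as a formal sum $\D(X)$, with the rules $(a,b)=(b,a)=-(-a,b)$. The action $[z_0:t^uz_1:t^vz_2]$ on $\CP$ has data
\[T(u,v)=(u,v)+(u,u-v)+(v,v-u).\]
A \emph{positive} or \emph{negative blow-up} is an equivariant connected sum with a linear action on $\CP$ or $\overline{\CP}$ respectively. A negative blow-up replaces $(a,b)$ by $(a,b-a)$ and $(a-b,b)$, provided $a\neq b$. A positive blow-up replaces it by $(a,a+b)$ and $(a+b,b)$, provided $a\neq-b$. We will use the following changes in $\D$:
\begin{equation}\label{eq:blowups}
\begin{array}{c|cccc}
\text{point}&(2,3)&(-1,6)&(-1,7)&(-1,5)\\ \hline
\text{negative}&-T(1,3)&-T(1,7)&-T(-1,7)&-T(-1,5)\\
\text{positive}&T(3,5)&T(-1,5)&T(1,7)&T(1,5)
\end{array}
\end{equation}

\section{Obstructions to Smoothing}\label{sec:obstructions}

\subsection{Spheres of Square Zero}

\begin{lemma}\label{lem:spheres}
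Let $X$ be a compact simply-connected smooth 4-manifold with $b_2(X)=2k$ and $\partial X=Y_n$, $n\geq1$. Then $X$ does not contain $k$ disjoint smooth spheres of square zero which are independent in $H_2(X;\QQ)$.
\end{lemma}

\begin{proof}
Surgery on the spheres would give a smooth manifold with $b_1=0$ and $\chi=1$, that is, a rational homology ball bounded by $Y_n$. This would force $d(Y_n)=0$, whereas $d(\Sigma(2,3,6n-1))=2$ \cite{OS03}.
\end{proof}

\subsection{The Equivariant 10/8-ths Inequality}

\begin{definition}
Let $m>1$ be prime to $6(6n-1)$. An \emph{admissible filling} of $(Y_n,\rho_m)$ is a compact simply-connected oriented topological 4-manifold bounded by $Y_n$, with a homologically trivial locally linear extension of $\rho_m$ which is free away from finitely many fixed points.
\end{definition}

For an odd prime $p$ not dividing $uv(u-v)$, put
\[\nu(u,v)=\#\{(x,y)\;|\;x,y\text{ odd and positive},\ x+y<p,\ ux+vy\equiv0\bmod p\}.\]
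The index calculation in the next lemma, and the idea of comparing two actions, come from Kiyono \cite[Sections 3 and 4]{Kiy11}.

\begin{lemma}\label{lem:compare}
Let $X_1,X_2$ be admissible fillings of $(Y_n,\rho_p)$ with the same even intersection form, of rank $b>0$. Suppose that
\[\D(X_1)-\D(X_2)=j\big(T(u,v)-T(u',v')\big),\qquad j\geq1.\]
If $X_i$ is smoothable after $s_i$ stabilizations of either kind, for $i=1,2$, then
\[j\,|\nu(u,v)-\nu(u',v')|<b+s_1+s_2.\]
\end{lemma}

\begin{proof}
Stabilization changes neither $\D$ nor the signature. The 3-manifold $Y_n/\ZZ_p$ has a unique smooth structure up to isotopy. So we can glue the first smoothed manifold to the second, with orientation reversed, to get a smooth pseudofree action on a closed simply-connected spin manifold $Z$ of signature zero. The invariant parts of $H^2_+(Z)$ and $H^2_-(Z)$ both have dimension $b+s_1+s_2$.

Since $p$ is odd, the action lifts uniquely to the spin structure. Let $I$ be the complex dimension of the invariant part of the Dirac index. The inequality of Fukumoto and Furuta \cite{FF00} states that $I<\dim H^2_+(Z)^{\ZZ_p}$ when the right side is non-zero. Applying it to both orientations gives $|I|<b+s_1+s_2$.

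On $\CP$ with data $T(u,v)$, linearize $\mathcal O(\frac{p-3}2)$ so that its square has the weights of the canonical bundle at the fixed points. The twisted Dolbeault operator then has the same local Lefschetz contributions as a spin Dirac operator. Its index is spanned by the monomials $z_0^{n_0}z_1^{n_1}z_2^{n_2}$ of degree $\frac{p-3}2$. Such a monomial is invariant exactly when $p$ divides $u(2n_1+1)+v(2n_2+1)$, so there are $\nu(u,v)$ invariant ones.

The Dirac index of $Z$ is $j$ times the difference of these representations for $(u,v)$ and $(u',v')$. Indeed the characters agree away from the identity by the Lefschetz formula, and both vanish at the identity. Hence $I=j(\nu(u,v)-\nu(u',v'))$.
\end{proof}

\subsection{Calculations}
Put $\delta_+(p)=\nu(-1,5)-\nu(1,3)$ and $\delta_-(p)=\nu(3,5)-\nu(1,7)$.

\begin{lemma}\label{lem:nu}
We have $|\nu(u,v)-\alpha p|\leq e$, where $\alpha$ and $e$ are given by
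\[\begin{array}{c|cccccc}
(u,v)&(1,3)&(-1,5)&(3,5)&(1,7)&(1,5)&(-1,7)\\ \hline
\alpha&1/12&3/20&7/60&3/28&1/10&1/7\\
e&1&3&2&3&2&4
\end{array}\]
In particular $\delta_+(p)\geq p/15-4$ and $\delta_-(p)\geq p/105-5$. Moreover $\delta_+(p)\geq2$ for all primes $p\geq7$ other than $13,17,29$, and $\delta_-(13)=-2$.
\end{lemma}

\begin{proof}
In each case $u,v$ are odd and coprime, so the points counted lie on the lines $ux+vy=2jp$, $j\in\ZZ$. On each line the points with odd coordinates form a coset of $\ZZ(2v,-2u)$. Let $\ell$ be the density of the push-forward, under $ux+vy$, of area on $\{x,y>0,\ x+y<1\}$. It is the tent function with break points $0,u,v$ and integral $\frac12$. The $j$-th line contributes $p\ell(2j)/2$ with error at most $1$, and contributes nothing if $\ell(2j)=0$. Summing over $j$ gives the table.

Solving for $x$, we find that $\nu(-1,5)$ is the number of odd integers in
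\[(0,\tfrac p6)\cup(\tfrac{2p}5,\tfrac p2)\cup(\tfrac{4p}5,\tfrac{5p}6),\]
and that $\nu(1,3)$ is the number of odd integers in $(\frac p2,\frac{2p}3)$. Use these counts to define $\delta_+(p)$ for all $p>0$ prime to $30$. Then $\delta_+(p+60)=\delta_+(p)+4$, and
\[\delta_+(p)=\begin{cases}0&p=1,13,17,29,\\2&p=7,11,19,23,37,41,49,53,\\4&p=31,43,47,59.\end{cases}\]
Finally, for $p=13$ the number $\nu(3,5)$ counts only $(7,1)$, while $\nu(1,7)$ counts $(5,3)$, $(3,7)$ and $(1,11)$.
\end{proof}

\section{Non-Smoothable Actions}\label{sec:actions}

\subsection{Background}
Manifolds in this subsection are compact, connected, oriented and topological. We write $\ks$ for the Kirby--Siebenmann invariant and $\lambda$ for the equivariant intersection form on $\pi_2$.

\begin{theorem}[Freedman, Boyer; \cite{FQ90}, \cite{Boy86}]\label{thm:boyer}
A simply-connected 4-manifold bounded by a given homology sphere is determined, up to homeomorphism rel boundary, by its intersection form and $\ks$. If the form is even, then it determines $\ks$.
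\end{theorem}

\begin{theorem}[{\cite[Theorem 10.3 and Section 10.4]{FQ90}, \cite{Sto94}}]\label{thm:split}
Let $V$ be a 4-manifold whose fundamental group $G$ is cyclic of odd order, and let $M$ be a closed simply-connected 4-manifold. Suppose we are given a $\ZZ[G]$-linear embedding $\ZZ[G]\otimes H_2(M)\to\pi_2(V)$ which preserves $\lambda$. Then there is a 4-manifold $V'$ with $\partial V'=\partial V$ and $\pi_1(V')=G$, inducing the same $G$-cover of the boundary, such that $\pi_2(V')$ is isometric to the orthogonal complement of the image. If $M=S^2\times S^2$, we may take $V\cong V'\#M$ rel boundary.
\end{theorem}

The cited theorem splits $M$ off either $V$ or its star partner, which has the same boundary, $\pi_1$ and $\lambda$. Its hypothesis on reduced self-intersections is automatic here, because $G$ has no 2-torsion.

We also need the following standard form of the star construction.

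\begin{lemma}\label{lem:star}
Let $V$ be a non-spin 4-manifold with finite cyclic fundamental group $\pi$. Then $V$ is homotopy equivalent rel boundary to a manifold with the opposite value of $\ks$.
\end{lemma}

\begin{proof}
The normal invariants of $V$ rel boundary form $H^2(V,\partial V;\ZZ_2)\oplus\ZZ$. The element $(x,l)$ changes the signature by $8l$ and $\ks$ by $x^2+l$ \cite[Section 2]{KT}. By Wu's formula there is an $x$ with $x^2\neq0$. Let $U\to V$ be a normal map representing $(x,0)$.

The multisignature of its surgery obstruction is that of the free $\pi$-action on the cover of the closed manifold $U\cup-V$. This is a multiple of the regular representation \cite[Section 14B]{Wal99}, and it vanishes because $\sigma(U)=\sigma(V)$. The multisignature is rationally injective on $L_4^s(\ZZ[\pi])$ \cite[Section 13A]{Wal99}, and this group is torsion-free \cite[Theorem 5.2]{HP}. So the obstruction vanishes. Surgery can be completed since $\pi$ is finite \cite[Chapter 11]{FQ90}.
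\end{proof}

\subsection{Modifying Admissible Fillings}
Put $G=\ZZ_m$. Given an admissible filling $X$, remove invariant open balls about the fixed points and let $V(X)$ be the quotient of what remains. Then $\pi_1V(X)=G$ and $\pi_2V(X)=H_2(X)$. We recover $X$ by gluing the balls into the universal cover of $V(X)$.

\begin{proposition}\label{prop:boundary}
Let $X$ be an admissible filling of $(Y_n,\rho_m)$, and let $d\in\ZZ$. Then $(Y_{n+md},\rho_m)$ has an admissible filling $X'$ with the same intersection form and the same fixed points. If $X$ is smooth and $d$ is even, one free stabilization of $X'$ has an invariant smooth structure which is standard on the balls about the fixed points.
\end{proposition}

\begin{proof}
In the coordinates given by the $0$-framing, the circle acts on $\partial E$ with weights $(1,6)$. As $m$ is prime to $6$, a Seifert longitude has $m$ disjoint parallel translates. They bound disjoint fiber surfaces in $E$, so their linking numbers in $Y_n$ vanish. Equivariantly attach $0$-framed 2-handles along these curves and $(-d)$-framed 2-handles along their meridians. The action on the new handles is free.

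On the boundary this performs $1/d$-surgery on $m$ parallel curves of $\partial E$, with respect to the surface framing. That amounts to regluing the solid torus by $md$ longitudinal twists, so the new boundary is $Y_{n+md}$. In the same way its quotient is a Dehn filling of $E/G$. The slope of this filling is determined by the slope upstairs, so the action on $Y_{n+md}$ is $\rho_m$.

Let $W$ be $V(X)$ with the two corresponding handles attached. Then $\pi_1(W)=G$, and there is an orthogonal splitting
\[\pi_2(W)=H_2(X)\oplus\Big(\ZZ[G]\otimes\begin{pmatrix}0&1\\1&-d\end{pmatrix}\Big).\]
The matrix is the form of an $S^2$-bundle over $S^2$. Theorem \ref{thm:split} removes this summand and gives a manifold $V'$. Glue the balls into its universal cover to obtain $X'$. If $d$ is even then $V'\#S^2\times S^2\cong W$, which is smooth if $X$ is.
\end{proof}

Taking $X=B^4$ and $n=0$, we see that $(Y_{md},\rho_m)$ has a contractible admissible filling $\Delta$, with one fixed point, of type $(2,3)$. For $m$ prime and $d>0$ even, the existence of $\Delta$ is due to Montague \cite[Section 4.1]{Mon}, who proves it by computing $\eta$-invariants.

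Edmonds \cite{Edm87} realizes the fixed-point data of sums of projective planes on closed spin manifolds. The next proposition does the same for fillings.

\begin{proposition}\label{prop:even}
Let $X$ be an admissible filling whose form is indefinite with signature divisible by $8$. Then there is an admissible filling with even form and with the same boundary, rank, signature and fixed points.
\end{proposition}

\begin{proof}
We may assume the form is odd. It is then the sum of $\langle1\rangle\oplus\langle-1\rangle$ and an even form, so it has a characteristic vector $w$ with $w\cdot w=0$. In
\[\pi_2(V(X)\#\CP)=H_2(X)\oplus\ZZ[G]e\]
the vector $v=w+e$ satisfies $\lambda(v,v)=1$. Apply Theorem \ref{thm:split} to $v$, with $M=\CP$, and glue the balls into the universal cover of the result.

The complement of $v$ consists of the vectors $x-(x\cdot w)\sum_{g\in G}ge$ with $x\in H_2(X)$. The group $G$ acts trivially on it, and it has the rank and signature of $H_2(X)$. Its integral form is $x\cdot y+m(x\cdot w)(y\cdot w)$, which is even because $m$ is odd and $w$ is characteristic.
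\end{proof}

\subsection{Constructing the Actions}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
We use the following surgery. Take a framed loop in the quotient of the free part of a $G$-manifold, whose holonomy generates $G$. The preimage of its neighborhood is $S^1\times D^3$, with $G$ rotating the first factor. Replace this by $D^2\times S^2$, with $G$ rotating $D^2$. This creates a fixed sphere $S=0\times S^2$ of square zero. Since $m$ is odd, both framings of the circle upstairs arise in this way. If the manifold was a rational homology ball, then the result has $b_2=2$, and $S$ is non-zero in rational homology.

Let $\Delta$ be the contractible admissible filling of $(Y_n,\rho_m)$. If $n$ is even, do the surgery inside the ball about the fixed point, with the framing which gives $X=\Delta\#S^2\times S^2$. Then $X\cong N(n)$ by Theorem \ref{thm:boyer}.

If $n$ is odd, we must also control $\ks$. Let $g$ be a loop generating $\pi_1V(\Delta)$, and let $\gamma$ generate $\pi_1(S^1\times S^3)$. Remove a neighborhood of $g$ from $V(\Delta)$, and a neighborhood of a loop representing $\gamma^2$ from $S^1\times S^3$. Gluing the complements along $S^1\times S^2$ gives a manifold $V_1$ with
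\[\chi(V_1)=0,\qquad\pi_1(V_1)=\langle g,\gamma\;|\;g^m=1,\ g=\gamma^2\rangle=\ZZ_{2m}.\]
The first piece has a unique spin structure, and the two spin structures on the second agree on $S^1\times S^2$. Changing the gluing by the Gluck twist if necessary, we may assume that $V_1$ is not spin. By Lemma \ref{lem:star} we may then replace it by a homotopy equivalent manifold with $\ks=0$.

The isomorphism $\langle g\rangle\to G$ extends uniquely over $\ZZ_{2m}$. Take the corresponding $G$-cover and glue in the ball. We obtain a $G$-manifold $R$ bounded by $(Y_n,\rho_m)$, with $\pi_1(R)=\ZZ_2$ and $\chi(R)=1$, so $R$ is a rational homology ball. As the cover has odd degree, $R$ is not spin and $\ks(R)=0$.

Now do the surgery on a loop representing $\gamma$. Its preimage generates $\pi_1(R)$, so the result $X$ is simply-connected. It has $\ks(X)=0$, and it is not spin because it contains the complement of a circle in $R$. Its form is thus odd of rank two, with a non-zero isotropic vector. By Theorem \ref{thm:boyer}, $X\cong N(n)$.

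In both cases the action is homologically trivial, since the isometry group of the form has order $4$. If a non-trivial subgroup acted smoothly in some smooth structure, then the component $S$ of its fixed set would be a smooth sphere. This contradicts Lemma \ref{lem:spheres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pseudofree}]
In $N(1)$, blow down the invariant $(-1)$-sphere, which leaves fixed points $(2,3)$ and $(-1,5)$. Then blow up negatively at $(2,3)$. For $p\geq7$ this gives an admissible filling of $(Y_1,\rho_p)$ with fixed points $(1,2),(-1,3),(-1,5)$. Similarly, blow down the $(+1)$-sphere in $N(-1)$ and blow up positively at $(2,3)$. For $p\geq11$ this gives an admissible filling of $(Y_{-1},\rho_p)$ with fixed points $(2,5),(3,5),(-1,7)$.

Let $n\equiv\pm1\pmod p$ be even. Propositions \ref{prop:boundary} and \ref{prop:even} give an admissible filling $X_1$ of $(Y_n,\rho_p)$ with these fixed points and with form $H$. By Theorem \ref{thm:boyer}, $X_1\cong N(n)$. Let $X_2$ be $N(n)$ with the smooth action of Proposition \ref{prop:circle}. By \eqref{eq:blowups},
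\[\D(X_1)-\D(X_2)=\begin{cases}T(-1,5)-T(1,3)&n\equiv1,\\T(3,5)-T(1,7)&n\equiv-1.\end{cases}\]
If $X_1$ is smoothable after $s$ stabilizations, Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:delta}
|\delta_\pm(p)|<2+s.
\end{equation}
For $s=0$ and the stated primes this contradicts Lemma \ref{lem:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Orient $X$ so that $\partial X=Y_n$ for some $n\in\ZZ$. Write $b_2^+(X)=1+a$ and $b_2^-(X)=1+b$, and put $k=\min\{a,b\}$ and $j=\max\{1,\lfloor k/4\rfloor\}$. Manolescu \cite{Man14} shows that an indefinite smooth spin filling of a homology sphere $Y$ satisfies $b_2^+\geq-\sigma/8+1-\kappa(Y)$, and that $\kappa(\pm Y_n)\leq2$. Hence $|\sigma(X)|\leq8(k+2)$. Since $k\leq7j$, we get
\[b_2(X)\leq10k+18\leq88j.\]

We construct two admissible fillings $X_1,X_2$ with the rank and signature of $X$, starting from the smooth action on $N(n)$. Since $a\equiv b\pmod 8$ and $a+b>0$, either $a=b=1$ or $\max\{a,b\}\geq2$.

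If $a=b=1$, obtain $X_1$ by blowing up negatively at $(2,3)$ and positively at $(-1,6)$. Let $X_2$ be a homologically trivial stabilization of $N(n)$. The difference of the data is $T(-1,5)-T(1,3)$.

Otherwise, first make $j-1$ homologically trivial stabilizations at points of type $(2,3)$, and $j-1$ at points of type $(-1,6)$. There are now at least $j$ points of each type.
\begin{itemize}
\item If $b\geq a$, blow up negatively at $j$ points $(-1,6)$. Then make $j$ more negative blow-ups, at points $(2,3)$ for $X_1$ and at the new points $(-1,7)$ for $X_2$. The difference of the data is $j(T(-1,7)-T(1,3))$.
\item If $a>b$, do the same with positive blow-ups, using the new points $(-1,5)$ for $X_2$. The difference of the data is $j(T(3,5)-T(1,5))$.
\end{itemize}
We have not exceeded $b_2^\pm(X)$, because $2j-2\leq k$ and $4j-2\leq\max\{a,b\}$. The two fillings have a common fixed point $(-7,6)$ or $(5,6)$. Starting there, perform the same further blow-ups on both until $b_2^\pm(X)$ is reached. This can be done keeping all fixed points isolated: by the formulas of Section \ref{sec:circle}, for $p>3$ at least one of the two points created by a blow-up admits a further blow-up of any prescribed sign.

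By Proposition \ref{prop:even} we may make both forms even without changing the data. Then $X_1\cong X\cong X_2$ by Theorem \ref{thm:boyer}. In all three cases the two values of $\nu$ differ by at least $p/60-5$, by Lemma \ref{lem:nu}. If each $X_i$ is smoothable after $s_i$ stabilizations, Lemma \ref{lem:compare} now gives
\begin{equation}\label{eq:general}
j\,(p/60-93)<s_1+s_2.
\end{equation}
The left side is positive, so at least one of the two actions is non-smoothable.
\end{proof}

\section{Stabilizations}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(1) A rotation of one factor of $S^2\times S^2$ fixes two parallel spheres. A stabilization along a fixed sphere joins one of them to that sphere, and leaves the other as a new component. After $M$ such stabilizations we have $b_2=2M+2$, and there are $M+1$ disjoint, rationally independent fixed spheres of square zero. So Lemma \ref{lem:spheres} still applies.

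If $n$ is even, then so is $d=n/m$. By Proposition \ref{prop:boundary}, one free stabilization of $\Delta$ is smooth, with the standard structure on the ball about the fixed point. Our surgery was performed smoothly inside that ball.

(2) This follows from \eqref{eq:delta} and Lemma \ref{lem:nu}.

(3) For $p>10^4$ we have $p/60-93>p/150$. By \eqref{eq:general}, the actions $X_1$ and $X_2$ cannot both be smoothed by at most $p/300$ stabilizations.

(4) Start with a rotation of $S^4$ of order $m$ fixing a 2-sphere, and make $3mj$ homologically trivial stabilizations. Along a free orbit, add $m$ copies of the closed simply-connected topological manifold $F$ with form $2j(-E_8)$. By Freedman's theorem the result is homeomorphic to $\#^{mj}K3$. Since $F\#^{3j}S^2\times S^2\cong\#^jK3$, the action is smoothable after $3j$ free stabilizations.

There are no isolated fixed points, so every homologically trivial stabilization is along a surface. Suppose that the action is smooth after $M$ of these and $N$ free ones. It is semifree with fixed set of codimension two, so the quotient is a smooth manifold containing the fixed spheres smoothly. This quotient is homeomorphic to $F\#^{3mj+M+N}S^2\times S^2$. As in (1), it contains $3mj+M$ disjoint spheres of square zero which form a basis of a direct summand of $H_2$. Surgery on them gives a closed smooth manifold with $H_1=0$ and form $2j(-E_8)\oplus NH$. The theorems of Donaldson \cite{Don87} and Furuta \cite{Fur01} then give $N\geq2j+1$.
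\end{proof}

\begin{remark}\label{rem:one}
Montague's action on $N(2pk)$ is a homologically trivial stabilization of a contractible admissible filling of $(Y_{2pk},\rho_p)$, and her arguments place no restriction on the choice of that filling. If we choose our $\Delta$, the action is smoothable after one free stabilization, by Proposition \ref{prop:boundary}. For $k\geq2$ this contradicts \cite[Theorem 1.6]{Mon}, according to which it survives $2k-2$ of them.
\end{remark}

\section{Classifying Fixed-Point Data}\label{sec:data}

We will turn the $G$-signature formula into an identity between meromorphic functions. We first study such identities by removing the largest weight, as is customary for circle actions (see for example \cite{Jan18}).

\subsection{Cotangent Relations}
For non-zero $a,b\in\QQ$ put $[a,b]=\coth(as)\coth(bs)$, a function of $s\in\CC$. A \emph{term} is a function $\pm[a,b]$ with \emph{weights} $a,b>0$. A \emph{relation} is a non-empty finite list of terms with constant sum. Letting $s\to+\infty$ shows that the constant is the sum of the signs. A relation is \emph{reduced} if no two of its terms cancel. The addition formula for $\coth$ gives the \emph{triangles}
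\[\pm\big([a,a+b]+[b,a+b]-[a,b]\big)=\pm1.\]
The lists $\pm T(u,v)$ are triangles. A term lies in at most one triangle of each sign.

\begin{lemma}\label{lem:weights}
In a relation every weight occurs an even number of times. In a reduced relation with largest weight $w$, the terms containing $w$ have the form $\epsilon_i[w,u_i]$ with $u_i<w$, and
\begin{equation}\label{eq:residue}
\textstyle\sum_i\epsilon_i\cot(\pi u_i/w)=0.
\end{equation}
If there are exactly two such terms, then $\epsilon_1=\epsilon_2$ and $u_1+u_2=w$.
\end{lemma}

\begin{proof}
With $q=e^{-2s}$ we have $\coth(as)=1+2\sum_{k\geq1}q^{ka}$. If $a$ were the least weight occurring an odd number of times, the coefficient of $q^a$ in the sum would be $2$ modulo $4$. In a reduced relation, terms $\pm[w,w]$ would give a double pole at $s=\pi i/w$. The vanishing of the residue there is \eqref{eq:residue}. The last claim follows because $\cot$ is injective on $(0,\pi)$.
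\end{proof}

In the last situation the two terms belong to a triangle. Replacing them by $\epsilon_1[u_1,u_2]$ gives a shorter relation, the \emph{blow-down}, and changes the constant by $-\epsilon_1$. Note also that the functions $\coth(us)$, $u>0$, are linearly independent, as one sees from their first non-zero poles.

\begin{lemma}\label{lem:short}
A relation with four terms and constant $0$ consists of two cancelling pairs. A relation with five terms and constant $\pm1$ consists of a triangle and a cancelling pair.
\end{lemma}

\begin{proof}
A single term is not constant. Blowing down then shows that a two-term relation is a cancelling pair, and that a three-term relation is a triangle.

Consider a reduced relation with four terms. If $w$ occurs in all of them, evaluating at the zero $s=\pi i/(2w)$ of $\coth(ws)$ shows that the constant is $0$. Then $\sum\epsilon_i\coth(u_is)=0$, so two terms cancel, a contradiction. The relation therefore blows down to a triangle. In other words, it arises from two triangles by deleting a term from one and its negative from the other. If the triangles had opposite signs, they would be negatives of each other and the relation would not be reduced. So they have the same sign and the constant is $\pm2$. This proves the first claim.

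For the second claim it suffices to rule out a reduced five-term relation $R$ with constant $\pm1$. Suppose that $w$ occurs in two terms, and blow down, creating a term $x$. The result is reduced, since otherwise it consists of two cancelling pairs, one of which lies in $R$. So it arises from two triangles $T_1,T_2$ of the same sign, say with $x\in T_1$. The triangle used in the blow-down contains $-x$ and has the opposite sign, so it is $-T_1$. The other surviving term of $T_1$ is then cancelled in $R$, a contradiction.

Suppose that $w$ occurs in four terms, and let $\eta[a,b]$ be the fifth. Evaluating at $s=\pi i/(2w)$ shows that the constant is $-\eta\cot(\frac{\pi a}{2w})\cot(\frac{\pi b}{2w})$. It is therefore $-\eta$, and $a+b=w$. Substituting $[a,b]=[w,a]+[w,b]-1$ and dividing by $\coth(ws)$ gives
\[\textstyle\sum_{i=1}^4\epsilon_i\coth(u_is)+\eta\coth(as)+\eta\coth(bs)=0.\]
These six summands cancel in pairs, so two of the first four cancel each other. This is again a contradiction.
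\end{proof}

\begin{lemma}\label{lem:six}
A reduced six-term relation $R$ with constant $0$ which contains $[2,3]$ and $-[1,6]$ is either $T(1,3)-T(-1,5)$ or $T(1,7)-T(3,5)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights}, the twelve weights are $1,2,3,6,x,y$ for some $x\geq y$, each taken twice. The largest weight $w\geq6$ does not occur in $[2,3]$, so it occurs in two or four terms. We first exclude four.

If $w>6$ occurs four times, then $(u_i)=(1,2,3,6)$. The constant gives $\sum\epsilon_i=0$, and the double pole at $s=0$ gives $\sum\epsilon_i/u_i=0$. The second equation forces $(\epsilon_i)=\pm(1,-1,-1,-1)$, contradicting the first.

Suppose $w=6$ occurs four times, so $x=6>y$. Let $\eta[a,b]$ be the second term not containing $6$. Evaluating at $s=\pi i/12$ gives $\eta=-1$ and
\[\cot(\pi a/12)\cot(\pi b/12)=\sqrt3.\]
If $a$ or $b$ lies in $\{2,3\}$, this forces $\{a,b\}=\{2,3\}$, and $R$ is not reduced. So we may take $(u_1,u_2,u_3)=(1,2,3)$, $\epsilon_1=-1$, and $\{u_4,a,b\}=\{1,y,y\}$. Now \eqref{eq:residue} reads
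\[\epsilon_4\cot(\pi u_4/6)=\sqrt3\pm1/\sqrt3.\]
This fails for $u_4=1$. Otherwise $u_4=y$ and $\{a,b\}=\{1,y\}$, so $\cot(\pi y/12)=2\sqrt3-3$. Then $4<y<9/2$ and $|\cot(\pi y/6)|<1$, so it fails again.

Hence $R$ blows down. By Lemma \ref{lem:short} the result is a triangle and a cancelling pair, and the pair must involve the new term. Thus $R$ consists of two triangles, of opposite signs. The triangles containing $[2,3]$ are $T(1,3)$ and $-T(3,5)$. Those containing $-[1,6]$ are $T(1,7)$ and $-T(-1,5)$. The lemma follows.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $\tau$ extend $\rho_p$, and put $c=6n-1$. Glue the smooth action of Proposition \ref{prop:circle} to $(-N(n),\tau)$. This gives a locally linear action on a closed simply-connected manifold $Z$ with $b_2=4<p-1$, so the action is homologically trivial. Its fixed set consists of points and spheres and has Euler characteristic $6$ \cite[Proposition 2.4]{Edm89}. If $p\nmid c$, it follows that $\tau$ fixes three points, or a point and a sphere. If $p\mid c$, the smooth action fixes $(2,3)$, $(-1,6)$ and a disk of normal weight $\pm6$. In that case $\tau$ fixes a disk together with either two points or a sphere.

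Put $h_a(t)=(t^a+1)/(t^a-1)$. The $G$-signature theorem holds for locally linear actions in dimension four (\cite[Section 14B]{Wal99}, \cite{Edm89}). A point $(a,b)$ contributes $h_ah_b$, and a sphere of square $r$ and normal weight $e$ contributes $r(1-h_e^2)$. For $Z$, the sum of the contributions vanishes at every primitive $p$-th root of unity.

\emph{Step 1: passing to a relation.} Consider the residues $1$, $c$ and the weights of $\tau$, at most eight in all. Since $p>30^8$, the pigeonhole principle gives $k\not\equiv0\pmod p$ such that $k$ times each of them has a representative of absolute value at most $p/30$. Let $k_0$ be the representative of $k\cdot1$. Replace the weights by these representatives, using $2k_0,3k_0,6k_0$ for the weights $2,3,6$ of the smooth action.

The resulting rational function of $t$ still vanishes at the primitive $p$-th roots of unity. Clearing denominators gives a polynomial of degree at most $25p/30$ if $p\nmid c$, and at most $28p/30$ if $p\mid c$. This is less than $p-1$, so the function vanishes identically. Now put $t=e^{2s/k_0}$. We obtain a relation in which the weights $1,2,3,6$ appear as themselves, and the others are replaced by rational numbers congruent to them modulo $p$. We keep the same letters for these.

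\emph{Step 2: three points.} The relation has six terms and constant $0$, and contains $[2,3]-[1,6]-[6,c]$. If it is not reduced, it consists of three cancelling pairs by Lemma \ref{lem:short}. Then either $\tau$ is of type (1), or $c=-1$ and $\tau$ is of type (2). If it is reduced, Lemma \ref{lem:six} gives $c=5$ and type (4), or $c=-7$ and type (5). These three values of $c$ correspond to $n\equiv0,1,-1\pmod p$.

\emph{Step 3: a point and a sphere.} The relation is
\[[2,3]-[1,6]-[6,c]-[a,b]+r[e,e]=r.\]
By Lemma \ref{lem:weights}, $\{|a|,|b|,|c|\}=\{1,2,3\}$. The summand $r[e,e]$ must be regular at $s=\pi i/6$, since nothing could cancel a double pole there. The residue at this point then gives $c=-1$. So $[a,b]=\pm[2,3]$, and letting $s\to\infty$ shows that the sign is positive. Hence $r=0$ and $\tau$ is of type (3).

\emph{Step 4: $p\mid c$.} The two fixed disks form a sphere in $Z$, which contributes a multiple of $1-[6,6]$. If $\tau$ also fixed a sphere, the weight $1$ would occur an odd number of times. So $\tau$ fixes two points, whose four weights are $1,2,3,6$ by Lemma \ref{lem:weights}. The double pole at $s=\pi i/6$ shows that the sphere has square zero, so the two disks have the same framing. By Lemma \ref{lem:short}, $\tau$ is of type (1).

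\emph{Step 5: existence.} Type (3) is realized in the proof of Theorem \ref{thm:sphere}, where the choice of generating loop gives any normal weight. For type (2), repeat that proof with $D^2\times S^2$ carrying the action it has as the exterior of an invariant circle in the linear $S^4$ with weights $(a,b)$. Types (4) and (5) are realized in the proof of Theorem \ref{thm:pseudofree} when $n$ is even. When $n$ is odd, omit Proposition \ref{prop:even} from that proof, and apply Lemma \ref{lem:star} to $V(X_1)$ if necessary to make $\ks(X_1)=0$.

\emph{Step 6: non-smoothability.} In any action of type (3) the sphere is non-zero in $H_2(Z;\ZZ_p)$, because the fixed set is not purely two-dimensional \cite[Corollary 2.6]{Edm89}. So Lemma \ref{lem:spheres} applies. For types (4) and (5) with $n$ even, the derivation of \eqref{eq:delta} used only the fixed-point data.
\end{proof}

\begin{thebibliography}{KLMM}

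\bibitem[AH16]{AH16} N. Anvari and I. Hambleton, \emph{Cyclic group actions on contractible 4-manifolds}, Geom. Topol. \textbf{20} (2016).

\bibitem[BH]{BH} D. Baraglia and P. Hekmati, \emph{Brieskorn spheres, cyclic group actions and the Milnor conjecture}, arXiv:2208.05143.

\bibitem[Boy86]{Boy86} S. Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986).

\bibitem[Don87]{Don87} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Edm87]{Edm87} A. L. Edmonds, \emph{Construction of group actions on four-manifolds}, Trans. Amer. Math. Soc. \textbf{299} (1987).

\bibitem[Edm89]{Edm89} A. L. Edmonds, \emph{Aspects of group actions on four-manifolds}, Topology Appl. \textbf{31} (1989).

\bibitem[FF00]{FF00} Y. Fukumoto and M. Furuta, \emph{Homology 3-spheres bounding acyclic 4-manifolds}, Math. Res. Lett. \textbf{7} (2000).

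\bibitem[FQ90]{FQ90} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Fur01]{Fur01} M. Furuta, \emph{Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. \textbf{8} (2001).

\bibitem[HP]{HP} I. Hambleton and E. K. Pedersen, \emph{Topological equivalence of linear representations for cyclic groups, I \& II}, arXiv:math/0109036.

\bibitem[Jan18]{Jan18} D. Jang, \emph{Circle actions on oriented manifolds with discrete fixed point sets and classification in dimension 4}, J. Geom. Phys. \textbf{133} (2018).

\bibitem[Kiy11]{Kiy11} K. Kiyono, \emph{Nonsmoothable group actions on spin 4-manifolds}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[KL93]{KL93} S. Kwasik and T. Lawson, \emph{Nonsmoothable $Z_p$ actions on contractible 4-manifolds}, J. Reine Angew. Math. \textbf{437} (1993).

\bibitem[KLMM]{KLMM} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{On four-dimensional Dehn twists and Milnor fibrations}, arXiv:2409.11961.

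\bibitem[KMT]{KMT} H. Konno, J. Miyazawa and M. Taniguchi, \emph{Involutions, knots, and Floer K-theory}, arXiv:2110.09258.

\bibitem[Kon]{Kon} H. Konno, \emph{Exotic Dehn twists on sums of 4-manifolds, nuclei, and exotic structures}, arXiv:2611.04541.

\bibitem[KT]{KT} R. C. Kirby and L. R. Taylor, \emph{A survey of 4-manifolds through the eyes of surgery}, arXiv:math/9803101.

\bibitem[Man14]{Man14} C. Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. \textbf{359} (2014).

\bibitem[Mon]{Mon} I. Montague, \emph{Non-smoothable $\ZZ/p$-actions on nuclei}, arXiv:2401.00244 (version of January 2024).

\bibitem[Orl72]{Orl72} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

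\bibitem[Sto94]{Sto94} R. Stong, \emph{Existence of $\pi_1$-negligible embeddings in 4-manifolds: a correction to Theorem 10.5 of Freedman and Quinn}, Proc. Amer. Math. Soc. \textbf{120} (1994).

\bibitem[Wal99]{Wal99} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
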